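\documentclass{lms}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\usepackage{amsmath}
\usepackage{amssymb}

\title{On sets blocking the secants of an arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\classno{51E21, 52C10, 05C70}

\begin{document}
\maketitle

\begin{abstract}
A set of points which avoids a planar arc of size $n$ and meets all of its secants has at least $n-1$ points. The arc is called generalised hyperfocused if $n-1$ points suffice. We prove that, over any field whose characteristic is not two, a generalised hyperfocused arc has two or four points. For finite fields this was known when the order is prime. It follows that the lower bound of $n$ in the piercing problem of Erd\H{o}s and Purdy holds in every Desarguesian plane of odd order. In terms of graphs, if $q$ is odd and $n\geqslant 6$ then no one-factorisation of $K_n$ can be drawn on an arc of the plane over ${\mathbb F}_q$ so that the edges of each one-factor are concurrent.
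\end{abstract}

\section{Introduction}

Let ${\mathbb F}$ be a field. We write $\mathrm{V}_k({\mathbb F})$ for the vector space ${\mathbb F}^k$ and $\mathrm{PG}_{k-1}({\mathbb F})$ for the associated projective space. A point will often be identified with a vector which spans it.

An {\em arc} of $\mathrm{PG}_{k-1}({\mathbb F})$ is a set of points, no $k$ of which lie in a hyperplane. A {\em secant} of an arc $S$ of the plane $\mathrm{PG}_2({\mathbb F})$ is a line containing two points of $S$. All arcs will be finite and have at least two points.

A set of points $B$ {\em blocks} a planar arc $S$ if it is disjoint from $S$ and meets every secant. If $|S|=n$ then $|B|\geqslant n-1$, see Lemma~\ref{basic}. Following Giulietti and Montanucci \cite{GM2006}, we say that $S$ is {\em generalised hyperfocused} if it is blocked by a set of $n-1$ points. If these points are collinear then $S$ is {\em hyperfocused}. Hyperfocused arcs come from the work of Simmons on secret sharing, see \cite{CH2005}.

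In 1978, Erd\H{o}s and Purdy \cite{EP1978} asked how many points are needed to block an arc of the real plane. Ackerman, Buchin, Knauer, Pinchasi and Rote \cite{ABKPR2008} proved that $n$ points are needed unless $n=2$ or $4$. Other proofs, also for the real plane, are in \cite{Milicevic2020} and \cite{PP2020}. Over ${\mathbb F}_q$, $q$ odd, it follows from a result of Bichara and Korchm\'aros \cite{BK1982} that there is no hyperfocused arc with more than two points. In 2014, Blokhuis, Marino and Mazzocca \cite{BMM2014} proved that if $q$ is an odd prime then a generalised hyperfocused arc has two or four points. Their theorem is used in the recent work of Deng, Li and Zhang \cite{DLZ2026} on the cylinder conjecture. As far as we know, the problem has remained open for odd $q$ which is not prime. We will settle it for all these fields.

The next two lemmas are well known. Since the proofs are short, we give them.

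\begin{lemma} \label{basic}
If $B$ blocks a planar arc $S$ of size $n$ then $|B|\geqslant n-1$. If $|B|=n-1$ then every line joining a point of $S$ to a point of $B$ is a secant, every secant contains exactly one point of $B$, and $n$ is even.
\end{lemma}

\begin{proof}
The $n-1$ secants through a point $a\in S$ pairwise meet only in $a$, and each contains a point of $B$. Thus $|B|\geqslant n-1$. If equality holds then each of them contains exactly one point of $B$ and together they cover $B$. In that case the secants through a point of $B$ partition $S$ into pairs.
\end{proof}

\begin{lemma} \label{examples}
\begin{enumerate}
\item[(i)] A planar arc of size four is generalised hyperfocused.
\item[(ii)] If ${\mathbb F}$ has a multiplicative subgroup of order $n$ then $\mathrm{PG}_2({\mathbb F})$ contains an arc of size $n$ which is blocked by $n$ points.
\item[(iii)] If ${\mathbb F}$ has characteristic two and has an additive subgroup of order $n$ then $\mathrm{PG}_2({\mathbb F})$ contains a hyperfocused arc of size $n$.
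\end{enumerate}
\end{lemma}

\begin{proof}
In (i), take the three diagonal points of the quadrangle. In (ii) and (iii), let $H$ be the subgroup. In (ii), the secant of $\{(1,h,h^{-1}) \ | \ h\in H\}$ given by $g,h\in H$ contains $(0,gh,-1)$. In (iii), the secant of $\{(1,h,h^{2}) \ | \ h\in H\}$ given by $g,h \in H$ contains $(0,1,g+h)$, and $g+h\neq 0$.
\end{proof}

Our main result is that characteristic two is the only source of larger examples.

\begin{theorem} \label{main}
If the characteristic of ${\mathbb F}$ is not two then a generalised hyperfocused arc of $\mathrm{PG}_2({\mathbb F})$ has two or four points.
\end{theorem}

Combining Theorem~\ref{main} with Lemma~\ref{basic} and Lemma~\ref{examples} gives the following.

\begin{theorem} \label{erdospurdy}
If $q$ is odd and $n\geqslant 5$ then at least $n$ points are needed to block an arc of size $n$ of $\mathrm{PG}_2({\mathbb F}_q)$. This bound is attained whenever $n$ divides $q-1$.
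\end{theorem}

By projecting, we obtain a bound in every dimension.

\begin{theorem} \label{higher}
Suppose that the characteristic of ${\mathbb F}$ is not two and that $S$ is an arc of $\mathrm{PG}_{k-1}({\mathbb F})$ of size $n\geqslant k+2\geqslant 5$. Let $B$ be a set of points, none of which is in the span of $k-2$ points of $S$. If $B$ meets every hyperplane spanned by points of $S$ then $|B|\geqslant n-k+3$.
\end{theorem}

\begin{proof}
Project from $k-3$ points of $S$. The other points of $S$ map to a planar arc of size $n-k+3\geqslant 5$, which is blocked by the image of $B$. Now apply Lemma~\ref{basic} and Theorem~\ref{main}.
\end{proof}

A one-factorisation of the complete graph $K_n$ is a partition of its edges into $n-1$ perfect matchings, called one-factors. In this language, Theorem~\ref{main} reads as follows.

\begin{theorem}
Suppose that the characteristic of ${\mathbb F}$ is not two and that the vertices of $K_n$ are the points of an arc of $\mathrm{PG}_2({\mathbb F})$. If $K_n$ has a one-factorisation in which the edges of each one-factor span concurrent lines then $n\leqslant 4$.
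\end{theorem}

The proof shares its starting point with the method which Ball and De Beule \cite{BDB2016} used to show that certain arcs do not extend to arcs of size $q+2$. They start from linear equations given by Segre's lemma of tangents and project to a smaller space. They then use a dependence between the columns of a matrix to build a polynomial, and compare its degree with its number of zeros on a line. Our later steps resemble theirs, but the equations are different, since here there is no relation between the size of the arc and the size of the field.

\section{A set of equations associated with a blocked arc}

From now on the characteristic of ${\mathbb F}$ is not two, $S$ is an arc of $\mathrm{PG}_2({\mathbb F})$ of size $n=2m\geqslant 4$, and $B$ is a set of $n-1$ points which blocks $S$.

For $s\in B$ and $a\in S$, let $\sigma_s(a)$ be the other point of $S$ on the line joining $s$ and $a$. By Lemma~\ref{basic}, $\sigma_s$ is an involution of $S$ without fixed points.

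The following lemma is a form of the lemma of tangents \cite{Segre1955}. Its use in this problem is due to Blokhuis, Marino and Mazzocca \cite{BMM2014}.

\begin{lemma} \label{scaling}
We can choose vectors for the points of $S$ so that, for all distinct $a,b\in S$, the vector $a+b$ spans the point of $B$ on the secant joining $a$ and $b$.
\end{lemma}

\begin{proof}
Begin with any choice of vectors for the points of $S$ and $B$. Let $s_{ab}$ be the vector of $B$ on the secant joining $a$ and $b$, and write
$$
s_{ab}=\alpha(a,b)a+\alpha(b,a)b.
$$
Both coefficients are non-zero, since $B$ is disjoint from $S$. Define
$$
\mu_a=\prod_{c\in S\setminus\{a\}}\alpha(c,a).
$$

Let $f$ be a non-zero linear form which vanishes at $a$ and $b$. For $c\in S\setminus\{a,b\}$ we have $f(s_{ac})=\alpha(c,a)f(c)\neq 0$. As $c$ runs through $S\setminus\{a,b\}$, the vector $s_{ac}$ runs through $B\setminus\{s_{ab}\}$. Hence
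$$
\prod_{s\in B\setminus\{s_{ab}\}}f(s)=\frac{\mu_a}{\alpha(b,a)}\prod_{c\in S\setminus\{a,b\}}f(c).
$$
The two products are symmetric in $a$ and $b$, so $\alpha(a,b)\mu_a=\alpha(b,a)\mu_b$. Therefore $s_{ab}$ is a multiple of $\mu_a^{-1}a+\mu_b^{-1}b$, and it suffices to replace each $a \in S$ by $\mu_a^{-1}a$.
\end{proof}

We fix vectors as in Lemma~\ref{scaling}. We also fix a vector $r\in B$ and write $\sigma=\sigma_r$. For $a\in S$, define the non-zero element $\lambda(a)$ of ${\mathbb F}$ by
$$
a+\sigma(a)=\lambda(a)r.
$$
Note that $\lambda(\sigma(a))=\lambda(a)$.

Let ${\mathcal L}$ be the set of lines which join $r$ to another point of $B$. For $L\in{\mathcal L}$, let $j_L=|L\cap B|$. Thus $j_L\geqslant 2$ and
\begin{equation} \label{count}
\sum_{L\in{\mathcal L}}(j_L-1)=2m-2.
\end{equation}
By Lemma~\ref{basic}, no line of ${\mathcal L}$ contains a point of $S$.

For $L\in{\mathcal L}$ and $a\in S$, define
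$$
T_L(a)=\{c\in S \ | \ a-c\in L\},
$$
where $L$ is regarded as a two-dimensional subspace of $\mathrm{V}_3({\mathbb F})$. For a fixed $L$ these sets partition $S$, and we call them the {\em classes} of $L$.

\begin{lemma} \label{classes}
For each $a\in S$, the sets $T_L(a)\setminus\{a\}$, where $L\in{\mathcal L}$, partition $S\setminus\{a,\sigma(a)\}$. Every class of $L$ has size $j_L$.
\end{lemma}

\begin{proof}
For $c\in S$ we have $a-c\equiv a+\sigma(c)$ modulo $r$. If $c=\sigma(a)$ then $a+\sigma(c)=2a$, which is in no line of ${\mathcal L}$. As $c$ runs through $S\setminus\{a,\sigma(a)\}$ so does $\sigma(c)$, and then $a+\sigma(c)$ runs through the points of $B\setminus\{r\}$. Each of these points lies on one line of ${\mathcal L}$, and exactly $j_L-1$ of them lie on $L$.
\end{proof}

\begin{lemma} \label{sumzero}
If $T$ is a class of a line $L\in{\mathcal L}$ then
$$
\sum_{c\in T}\lambda(c)=0.
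$$
\end{lemma}

\begin{proof}
Let $f$ be a linear form with kernel $L$. Then $T=\{c\in S \ | \ f(c)=v\}$ for some $v\neq 0$. Let $T'=\{c\in S \ | \ f(c)=-v\}$ and let $z$ be the sum of the vectors in $T\cup T'$.

For $s\in L\cap B$, the vector $c+\sigma_s(c)$ is a multiple of $s$, so $\sigma_s$ interchanges $T$ and $T'$. Hence
$$
z=\sum_{c\in T}(c+\sigma_s(c))
$$
is a multiple of $s$. There are at least two choices for $s$, so $z=0$. Taking $s=r$ gives the equation.
\end{proof}

\section{The projection from a point of the blocking set}

Let $\overline{a}$ denote the image of $a$ in the two-dimensional space $\mathrm{V}_3({\mathbb F})/\langle r\rangle$. Then $\overline{\sigma(a)}=-\overline{a}\neq 0$. The vectors $\overline{a}$ and $\overline{c}$ are linearly independent unless $c\in\{a,\sigma(a)\}$. In particular, the $n$ vectors $\overline{a}$ are distinct.

For $L\in{\mathcal L}$, let $e_L$ be a vector which spans the image of $L$. The vectors $e_L$ are pairwise linearly independent, and none of them is a multiple of an $\overline{a}$.

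Choose a basis of the quotient space and let $X=(X_1,X_2)$ be a pair of indeterminates. A vector $w$ of the quotient space then gives a linear form $w\cdot X$. We say that a quotient of binary forms {\em vanishes to order $i$ at $L$} if it can be written as $(e_L\cdot X)^iP/Q$, where $P$ and $Q$ are forms and $e_L\cdot X$ does not divide $Q$. This does not depend on the basis, and it allows $P$ to be divisible by $e_L\cdot X$.

For $a\in S$, define
$$
\varphi_a(X)=\sum_{c\in S\setminus\{a\}}\frac{1}{(\overline{a}-\overline{c})\cdot X}-\frac{1}{\overline{a}\cdot X}.
$$
If $c\in T_L(a)\setminus\{a\}$ then $\overline{a}-\overline{c}$ is a non-zero multiple of $e_L$. So we can define $\tau_L(a)\in{\mathbb F}$ by
$$
\sum_{c\in T_L(a)\setminus\{a\}}\frac{1}{(\overline{a}-\overline{c})\cdot X}=\frac{\tau_L(a)}{e_L\cdot X}.
$$

\begin{lemma} \label{formulas}
For each $a\in S$,
$$
\varphi_a(X)=\sum_{L\in{\mathcal L}}\frac{\tau_L(a)}{e_L\cdot X}-\frac{1}{2\,\overline{a}\cdot X},
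$$
and there is a non-zero $\kappa_a\in{\mathbb F}$ such that
$$
\prod_{c\in S\setminus\{a\}}(\overline{a}-\overline{c})\cdot X=\kappa_a\,(\overline{a}\cdot X)\prod_{L\in{\mathcal L}}(e_L\cdot X)^{j_L-1}.
$$
\end{lemma}

\begin{proof}
If $c=\sigma(a)$ then $\overline{a}-\overline{c}=2\overline{a}$. Group the remaining terms according to the partition in Lemma~\ref{classes}.
\end{proof}

The next lemma supplies the zeros which we will count. It is obtained by differentiating the second equation of Lemma~\ref{formulas}. A logarithmic derivative of the tangent identity is also used, for a different purpose, by Chen and Huang \cite{ChenHuang2026}.

\begin{lemma} \label{zeros}
For all $a\in S$ and $L\in{\mathcal L}$, the function
$$
\varphi_a(X)-\frac{\tau_L(a)}{e_L\cdot X}
$$
vanishes to order $j_L-1$ at $L$. Moreover, $j_L$ is not zero in ${\mathbb F}$.
\end{lemma}

\begin{proof}
Write $j=j_L$ and $T=T_L(a)$. Choose the basis so that $e_L=(0,1)$, write $\overline{c}=(v_c,x_c)$ and put $X=(1,y)$. Then
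$$
e_L\cdot X=y \quad \mathrm{and} \quad \overline{c}\cdot X=v_c+x_cy.
$$
Let $v=v_a$. We have $v\neq 0$ and $T=\{c\in S \ | \ v_c=v\}$. The $j$ elements $x_c$, where $c\in T$, are distinct.

Let $u$ be a further indeterminate, let $R$ be the ring of formal power series in $u-v$ and $y$, and let ${\mathfrak m}$ be its maximal ideal. Define
$$
h(u,y)=\frac{1}{u}\prod_{c\in S\setminus T}(u-v_c-x_cy) \quad \mathrm{and} \quad
g(y)=\prod_{L'\in{\mathcal L}\setminus\{L\}}(e_{L'}\cdot X)^{j_{L'}-1}.
$$
Both are units of $R$.

Let $b\in T$. In the second equation of Lemma~\ref{formulas}, applied to $b$, the factors with $c\in T$ multiply to give a non-zero constant times $y^{j-1}$. Cancelling $y^{j-1}$ and dividing by $\overline{b}\cdot X$, we obtain
$$
h(v+x_by,y)=\kappa'_b\,g(y)
$$
for some $\kappa'_b\in{\mathbb F}$. Putting $y=0$ shows that $\kappa'_b=h(v,0)/g(0)$. This does not depend on $b$, and we denote it by $\kappa$.

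Thus $h-\kappa g$ is divisible in $R$ by $u-v-x_by$, for every $b\in T$. These are $j$ pairwise non-associate primes of the unique factorisation domain $R$, so $h-\kappa g\in{\mathfrak m}^j$. Since $g$ does not involve $u$, we have $\partial h/\partial u\in{\mathfrak m}^{j-1}$. Dividing by the unit $h$,
\begin{equation} \label{logder}
\sum_{c\in S\setminus T}\frac{1}{u-v_c-x_cy}-\frac{1}{u}\in{\mathfrak m}^{j-1}.
\end{equation}
Substituting $u=v+x_ay$ turns the left-hand side into $\varphi_a(X)-\tau_L(a)/(e_L\cdot X)$. This function is therefore divisible by $y^{j-1}$ as a power series in $y$, which is the first claim.

Since $j\geqslant 2$, putting $u=v$ and $y=0$ in (\ref{logder}) gives
$$
\sum_{c\in S\setminus T}\frac{1}{v-v_c}=\frac{1}{v}.
$$
By Lemma~\ref{classes}, each value of $v_c$ occurs for exactly $j$ points $c$. So the left-hand side is $j$ times an element of ${\mathbb F}$, and the right-hand side is not zero.
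\end{proof}

Let $E$ be a subset of $S$ of size $m$ which contains one point from each pair $\{a,\sigma(a)\}$. Let $\mathrm{M}$ be the matrix with rows indexed by ${\mathcal L}$ and columns indexed by $E$, whose $(L,a)$ entry is $\tau_L(a)$.

\begin{lemma} \label{inequality}
If ${\mathcal K}$ is a subset of ${\mathcal L}$ of size at most $m-1$ then
$$
\sum_{L\in{\mathcal K}}j_L\leqslant m+|{\mathcal L}|-1.
$$
\end{lemma}

\begin{proof}
The submatrix of $\mathrm{M}$ with rows indexed by ${\mathcal K}$ has more columns than rows. So there are $w_a\in{\mathbb F}$, not all zero, such that
$$
\sum_{a\in E}w_a\tau_L(a)=0
$$
for all $L\in{\mathcal K}$. Let
$$
\psi(X)=\sum_{a\in E}w_a\varphi_a(X).
$$
By the first equation of Lemma~\ref{formulas}, the terms indexed by ${\mathcal K}$ cancel and
$$
\psi(X)=\sum_{L\in{\mathcal L}\setminus{\mathcal K}}\frac{\sum_{a\in E} w_a\tau_L(a)}{e_L\cdot X}-\sum_{a\in E}\frac{w_a}{2\,\overline{a}\cdot X}.
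$$
Hence
$$
P(X)=\psi(X)\prod_{L\in{\mathcal L}\setminus{\mathcal K}}(e_L\cdot X)\prod_{a\in E}(\overline{a}\cdot X)
$$
is a binary form of degree $m+|{\mathcal L}|-|{\mathcal K}|-1$. No two of the linear forms in these products are proportional. So if $w_a\neq 0$ then $P$ is non-zero at the zero of $\overline{a}\cdot X$. Thus $P\not\equiv 0$.

For $L\in{\mathcal K}$ we can write
$$
\psi(X)=\sum_{a\in E}w_a\Big(\varphi_a(X)-\frac{\tau_L(a)}{e_L\cdot X}\Big).
$$
By Lemma~\ref{zeros}, $(e_L\cdot X)^{j_L-1}$ divides $P$. Comparing degrees,
$$
\sum_{L\in{\mathcal K}}(j_L-1)\leqslant m+|{\mathcal L}|-|{\mathcal K}|-1,
$$
which is the inequality we wanted.
\end{proof}

\section{Arcs blocked by $n-1$ points}

Suppose now that $m\geqslant 3$.

We call a line $L\in{\mathcal L}$ {\em short} if $j_L=2$ and {\em long} otherwise. Let $\nu$ be the number of short lines and let
$$
\delta=\sum_{L\in{\mathcal L}}(j_L-2).
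$$
By (\ref{count}), $|{\mathcal L}|=2m-2-\delta$.

\begin{lemma} \label{manyshort}
We have $2\delta\leqslant m-1$ and $\nu\geqslant m-1$.
\end{lemma}

\begin{proof}
If $|{\mathcal L}|\leqslant m-1$ then we can take ${\mathcal K}={\mathcal L}$ in Lemma~\ref{inequality}. With (\ref{count}) this gives $2m-2\leqslant m-1$, which is false. So $|{\mathcal L}|\geqslant m$.

By (\ref{count}) there are at most $m-1$ long lines. Hence there is a subset ${\mathcal K}$ of ${\mathcal L}$ of size $m-1$ which contains all of them. Lemma~\ref{inequality} gives
$$
2(m-1)+\delta\leqslant m+|{\mathcal L}|-1=3(m-1)-\delta,
$$
so $2\delta\leqslant m-1$. There are at most $\delta$ long lines, and therefore
$$
\nu\geqslant|{\mathcal L}|-\delta=2m-2-2\delta\geqslant m-1.
$$
\end{proof}

\begin{lemma} \label{twovalues}
The function $\lambda$ takes exactly two values, and their sum is zero. Moreover, $m$ is even and $\nu\leqslant m$.
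\end{lemma}

\begin{proof}
Let $a\in S$. For each short line $L$, the class $T_L(a)$ contains one point $c\neq a$, and $\lambda(c)=-\lambda(a)$ by Lemma~\ref{sumzero}. By Lemma~\ref{classes}, different lines give different points. So the value $-\lambda(a)$ is taken at least $\nu\geqslant m-1$ times.

It follows that the values of $\lambda$ come in pairs $\{\mu,-\mu\}$, where $\mu\neq-\mu$, and that every value is taken at least $m-1$ times. Since $4(m-1)>2m$, there is only one such pair.

The classes of a short line partition $S$ into pairs, each containing one point of each value. Thus each value is taken exactly $m$ times, and so $\nu\leqslant m$. The set of points with a given value is invariant under $\sigma$, so $m$ is even.
\end{proof}

\begin{lemma} \label{nothree}
Every long line contains at least four points of $B$.
\end{lemma}

\begin{proof}
Suppose that $j_L=3$ and let $\pm\mu$ be the values of $\lambda$. The sum of $\lambda$ over a class of $L$ is $\pm\mu$ or $\pm3\mu$. By Lemma~\ref{sumzero} this sum is zero, so $3=0$ in ${\mathbb F}$. This contradicts the last part of Lemma~\ref{zeros}.
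\end{proof}

These three lemmas are incompatible, which gives the main theorem.

\begin{proof} (of Theorem~\ref{main})
By Lemma~\ref{basic}, a generalised hyperfocused arc has even size $2m$. Suppose that $m\geqslant 3$.

By (\ref{count}) and Lemma~\ref{twovalues},
$$
\sum_{L\ \mathrm{long}}(j_L-1)=2m-2-\nu\geqslant m-2>0.
$$
So there is a long line. By Lemma~\ref{nothree} we have $\delta\geqslant 2$, and then Lemma~\ref{manyshort} gives $m\geqslant 5$.

Lemma~\ref{nothree} also implies that $j_L-1\leqslant\frac{3}{2}(j_L-2)$ for every long line $L$. Using Lemma~\ref{manyshort} again,
$$
m-2\leqslant\sum_{L\ \mathrm{long}}(j_L-1)\leqslant\tfrac{3}{2}\delta\leqslant\tfrac{3}{4}(m-1),
$$
and so $m\leqslant 5$. Therefore $m=5$, whereas $m$ is even by Lemma~\ref{twovalues}.
\end{proof}

\section{Comments}

If the characteristic is zero or larger than $n$ then there is a quicker way to finish from Lemma~\ref{scaling}. The ternary form
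$$
\sum_{a\in S}(a\cdot X)^{n-3}
$$
is divisible by $s\cdot X$ for each of the $n-1$ points $s\in B$, so it is identically zero. The multinomial coefficients are non-zero, so every form of degree $n-3$ sums to zero over $S$. For $n\geqslant 6$ this is impossible, since some product of $n-3$ linear forms vanishes at all but one of the points of $S$. In small characteristic the multinomial coefficients can vanish and this argument breaks down. Lemma~\ref{zeros} avoids the difficulty, because it uses only one derivative and obtains the order of vanishing from divisibility.

Lemma~\ref{scaling} also holds in characteristic two. In that case $\overline{\sigma(a)}=\overline{a}$, and Lemma~\ref{classes} fails. By Lemma~\ref{examples}, so does Theorem~\ref{main}. We make no claim about the classification of generalised hyperfocused arcs in planes of even order.

The next case is that of an arc of size $n$ blocked by $n$ points. Mili\'cevi\'c \cite{Milicevic2020} conjectured that in the real plane the $2n$ points then lie on a cubic curve, see \cite{KP2019} and \cite{BS2026} for partial results. Our argument does not settle this. With one more blocking point, the constants $\mu_a$ of Lemma~\ref{scaling} are replaced by linear forms, and the projection of the arc need no longer be symmetric about the origin.

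\end{document}
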